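\documentclass{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fd}{\mathfrak d}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\CA}{\mathcal A}
\newcommand{\CK}{\mathcal K}
\newcommand{\CO}{\mathcal O}
\newcommand{\CR}{\mathcal R}
\newcommand{\CW}{\mathcal W}
\newcommand{\hb}{[\![\hbar]\!]}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\op}{\mathrm{op}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Exp}[Thm]{Example}
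\numberwithin{equation}{section}

\title{Quantization of arbitrary $r$-matrices for cotangent Lie algebras\\ and the Etingof--Kazhdan Yangian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Abedin and Niu constructed explicit quantizations of the $\epsilon$-graded $r$-matrices with coefficients in a cotangent Lie algebra $\fd=T^*\fg$. For simple $\fg$ we remove the grading hypothesis: every $r$-matrix with coefficients in $\fd$ is quantized by an explicit twist of the cotangent Yangian, and no associator is needed. For every finite-dimensional DG Lie algebra $\fg$, we prove that the Hopf algebras of Abedin and Niu are isomorphic to the Etingof--Kazhdan quantizations. For Yang's $r$-matrix this was their conjecture. Finally, we classify the $\epsilon$-graded quantizations, and we show that for simple $\fg$ the loop grading alone characterizes the cotangent Yangian.
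\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Main results}

Fix a finite-dimensional complex Lie algebra $\fg$ and put
\be
\fd=T^*\fg=\fg\ltimes\fg^*,\qquad \CO=\C[\![t]\!],\qquad \CK=\C(\!(t)\!).
\ee
Let $C\in\fd\otimes\fd$ be the Casimir element of the canonical pairing and $\gamma=C/(t_1-t_2)$ Yang's $r$-matrix. As in \cite{AN1}, an \emph{$r$-matrix} is a skew-symmetric solution $\rho\in\gamma+(\fd\otimes\fd)[\![t_1,t_2]\!]$ of the classical Yang--Baxter equation. It defines the cobracket
\be
\delta_\rho(a)=[\rho,a\otimes1+1\otimes a]
\ee
on $\fd(\CO)$. The \emph{$\epsilon$-grading} gives $\fg,\fg^*,\hbar$ the degrees $0,2,-2$, and $\rho$ is called $\epsilon$-graded if it is homogeneous of degree $2$. Such $r$-matrices correspond to the subalgebras $W\subseteq\fg(\CK)$ complementary to $\fg(\CO)$.

The main theorem of \cite{AN1} attaches to each $\epsilon$-graded $\rho$ an explicit quantization $\CA_\hbar(\fd,\rho)$ of $\delta_\rho$, and shows that it is a twist of the cotangent Yangian $Y\coloneqq\CA_\hbar(\fd,\gamma)$. Our first result extends this to all $r$-matrices.

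\begin{Thm}[Theorem \ref{Thm:twist}, Proposition \ref{Prop:finite}]\label{Thm:A}
Let $\fg$ be simple and let $\rho$ be any $r$-matrix with coefficients in $\fd$. Formula \eqref{eq:F} defines a twist $F_\rho\in Y\otimes Y$ such that:
\begin{enumerate}
\item $F_\rho-F_\rho^{21}=\hbar(\rho-\gamma)+O(\hbar^2)$, so that $\CA_\hbar(\fd,\rho)\coloneqq(Y,F_\rho\Delta F_\rho^{-1})$ quantizes $\delta_\rho$;
\item for $\epsilon$-graded $\rho$, this is the Hopf algebra of \cite{AN1};
\item any two of these Hopf algebras are related by the twist $F_{\rho_2}F_{\rho_1}^{-1}$.
\end{enumerate}
The same holds for arbitrary $\fg$ if the $\fg\otimes\fg$-component of $\rho$ has finite rank.
\end{Thm}

Etingof and Kazhdan \cite{EK1,EK2} quantize all Lie bialgebras by means of a Drinfeld associator. Abedin and Niu proved for simple $\fg$ that $Y$ is the Etingof--Kazhdan quantization of $\delta_\gamma$. They conjectured the same for all finite-dimensional DG Lie algebras \cite[Conjecture 1.9]{AN1}, a class that includes the algebras $\fg\ltimes V[-1]$ of 4d $\mathcal N=2$ gauge theories with matter. We prove the conjecture in a stronger form.

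\begin{Thm}[Theorem \ref{Thm:period}]\label{Thm:B}
Let $\fg$ be a finite-dimensional DG Lie algebra and $\rho$ an $\epsilon$-graded $r$-matrix. Let $Q$ be any quantization functor, for instance the Etingof--Kazhdan functor of any associator. Then
\be\label{eq:main}
\CA_\hbar(\fd,\rho)\cong Q(\fd(\CO),\delta_\rho)
\ee
as $\epsilon$-graded Hopf algebras. If $\fg$ is an ordinary Lie algebra, an isomorphism \eqref{eq:main} of Hopf algebras exists for every $r$-matrix whose $\fg\otimes\fg$-component vanishes.
\end{Thm}

The proof in \cite{AN1} for simple $\fg$ rests on the uniqueness of a quantization that is both $\epsilon$-graded and loop graded. This uniqueness already fails for $\fg=\C$, see Example \ref{Exp:abelian}. We show instead that an $\epsilon$-graded quantization is determined by one cohomology class, its \emph{period}, and that the period vanishes for both sides of \eqref{eq:main}. For simple $\fg$ we then determine what each of the two gradings achieves by itself.

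\begin{Thm}[Theorem \ref{Thm:simple}]\label{Thm:C}
Let $\fg$ be simple.
\begin{enumerate}
\item Every loop graded quantization of $\delta_\gamma$ is isomorphic to $Y$.
\item Let $\rho$ be the $\epsilon$-graded $r$-matrix of a subalgebra $W$. The isomorphism classes of $\epsilon$-graded quantizations of $\delta_\rho$ are in bijection with $H^2(W,\C)$, and each of them is an explicit twist of $Y$. For $\rho=\gamma$ this space is non-zero.
\end{enumerate}
\end{Thm}

Thus the $\epsilon$-grading can be dropped from the uniqueness theorem \cite[Theorem 1.3]{AN1}, and the loop grading cannot.

\begin{Rem}
If the $\fg\otimes\fg$-component of $\rho$ is non-zero, we only show that $\CA_\hbar(\fd,\rho)$ is twist equivalent to the Etingof--Kazhdan quantization (Corollary \ref{Cor:EK}). We do not prove that the two are isomorphic. Also, we work over $\C\hb$ throughout and make no claim about numerical values of $\hbar$.
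\end{Rem}

\subsection{Relation to earlier work}

The Hopf algebras of \cite{AN1} are bicrossproducts in the sense of Majid \cite{Maj}. They have since been extended to quantum groupoids over moduli spaces of bundles \cite{AN2}, to double Yangians \cite{AN3} and to vertex algebras \cite{Ze}. To our knowledge, these works treat neither ungraded $r$-matrices nor the conjecture above. The analog of Theorem \ref{Thm:C}.1 for the Yangian of a simple Lie algebra is due to Drinfeld, and a proof is given in \cite{GWX}.

The mere existence of a twist quantizing $\rho-\gamma$ can be deduced from the work of Enriquez and Halbout \cite{EH}. What is new in Theorem \ref{Thm:A} is an associator-free formula that extends the one of \cite{AN1}. We describe $r$-matrices by a subalgebra together with a $2$-cocycle, following the pattern of Stolin's theory of rational solutions \cite{St} and of Ostrik's classification of module categories \cite{Os}. The twist is obtained from a dynamical twist over a non-abelian base \cite{DM,EE} by a vertex-IRF transformation \cite{EN}. The use of a central extension goes back to Drinfeld's quantization of constant $r$-matrices \cite{Dr1}, and the filtration of the Weyl algebra is that of Fedosov \cite{Fe}.

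The deformation complex in Section \ref{sec:period} is Drinfeld's \cite[Section 9]{Dr2}, and Lemma \ref{Lem:approx} adapts the induction in the uniqueness proof of \cite{AN1}. For finite-dimensional matched pairs, Masuoka \cite{Mas} identified the extensions of Hopf algebras with those of Lie bialgebras. In view of his theorem and of the dequantization theorem of \cite{EK2}, a classification by a cohomology class is to be expected. The point of Theorem \ref{Thm:B} is to compute this class. We borrow the word period from \cite{BK}, and the idea that an anti-involution forces it to vanish from \cite{Lo}.

\subsection{Structure of the paper}

Section \ref{sec:classical} describes the $r$-matrices with coefficients in $\fd$ and recalls the Hopf algebras of \cite{AN1}. Section \ref{sec:twist} constructs $F_\rho$. Section \ref{sec:period} introduces the period and proves Theorem \ref{Thm:B}. Section \ref{sec:simple} contains the cohomology computations for simple $\fg$.

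\section{Cotangent Lie algebras and their $r$-matrices}\label{sec:classical}

In this section we fix conventions and parametrize the $r$-matrices that we are going to quantize. We write $\fa=\fd(\CO)$, $\fg_{<0}=t^{-1}\fg[t^{-1}]$ and $\fd_{<0}=t^{-1}\fd[t^{-1}]$. The residue pairing on $\fd(\CK)$ is denoted by $\langle\cdot,\cdot\rangle$.

\subsection{Conventions}\label{subsec:conv}

As in \cite{AN1}, we put $U(\fa)=\varprojlim U(\fa/t^n\fa)$ and $S(\fa)=\varprojlim S(\fa/t^n\fa)$. We identify the two by symmetrization and write $\Delta_0$ for their coproduct. Tensor products of inverse limits of discrete spaces are completed. Tensor products of $\C\hb$-modules are taken over $\C\hb$ and are also $\hbar$-adically completed. Linear maps between such spaces are continuous. Multilinear forms on subspaces of $\fd(\CK)$ are not assumed to be continuous.

If $B$ is an algebra in this sense and $V\subseteq B$ is an open subspace, then $BV'B\subseteq V$ for some open subspace $V'$. Hence a linear map $\fa\to B$ extends by symmetrized products to a continuous map on $S(\fa)$, and a Lie homomorphism $\fa\to B$ extends to $U(\fa)$.

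A \emph{quantization} of a cobracket $\delta$ on $\fa$ is a Hopf algebra structure on $U(\fa)\hb$ that reduces to $U(\fa)$ modulo $\hbar$ and satisfies $\Delta-\Delta^\op=\hbar\delta+O(\hbar^2)$ on $\fa$. Isomorphisms of quantizations are the identity modulo $\hbar$. A \emph{twist} is a counital element $F=1+O(\hbar)$ with
\be
F^{12}(\Delta\otimes1)(F)=F^{23}(1\otimes\Delta)(F).
\ee
The \emph{loop grading} is given by $\deg t=\deg\hbar=1$.

\subsection{Subalgebras with a $2$-cocycle}

The assignment
\be\label{eq:L}
\rho\longmapsto L_\rho=\{v+(\langle v,\cdot\rangle\otimes1)(\gamma-\rho)\mid v\in\fd_{<0}\}
\ee
is a bijection from the $r$-matrices to the Lagrangian subalgebras of $\fd(\CK)$ complementary to $\fa$, and $\delta_\rho$ is dual to the bracket of $L_\rho$; see \cite[Section 2.2]{AN1}. The $\epsilon$-graded $r$-matrix $\rho_W$ of a subalgebra $W$ corresponds to $W\oplus W^\perp$.

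Let $\fl$ be the projection of $L_\rho$ to $\fg(\CK)$ and put $\ff=\fl\cap\fg(\CO)$. By \eqref{eq:L}, $\ff$ is the image of the $\fg\otimes\fg$-component of $\rho$, regarded as a linear map. We say that $\rho$ is of \emph{finite type} if $\dim\ff<\infty$.

Conversely, call $(\fl,\omega)$ an \emph{admissible pair} if:
\begin{itemize}
\item $\fl\subseteq\fg(\CK)$ is a subalgebra with $\fl+\fg(\CO)=\fg(\CK)$, and $\ff=\fl\cap\fg(\CO)$ is finite-dimensional;
\item $\omega$ is a $2$-cocycle on $\fl$ whose restriction to $\ff$ is non-degenerate.
\end{itemize}
For such a pair, let $\fm\subseteq\fl$ be the $\omega$-orthogonal complement of $\ff$, so that $\fg(\CK)=\fm\oplus\fg(\CO)$. Choose a basis $w_j$ of $\fg_{<0}$ consisting of monomials, with dual topological basis $f^j$ of $\fg^*(\CO)$. Let $m_j\in\fm$ be the element congruent to $w_j$ modulo $\fg(\CO)$. Choose bases $x_i$ and $x^i$ of $\ff$ with $\omega(x^i,x_j)=\delta_{ij}$.

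\begin{Prop}\label{Prop:pairs}
The $r$-matrices of finite type are in bijection with the admissible pairs. The $r$-matrix of $(\fl,\omega)$ is $\gamma-T$, where
\be\label{eq:T}
T=\sum_j\big(f^j\otimes(m_j-w_j)-(m_j-w_j)\otimes f^j\big)+\sum_{j,k}\omega(m_j,m_k)f^j\otimes f^k-\sum_ix^i\otimes x_i.
\ee
\end{Prop}

\begin{proof}
For a subalgebra $\fl$ with a skew form $\omega$, put
\[
L(\fl,\omega)=\{y+\varphi\mid y\in\fl,\ \varphi\in\fg^*(\CK),\ \varphi|_\fl=\omega(y,\cdot)\}.
\]
This subspace is isotropic, and it is a subalgebra if $\omega$ is a cocycle.

Given $\rho$, define $\omega(y,y')=\varphi(y')$ for $y+\varphi\in L_\rho$ and $y'\in\fl$. This is well defined and skew because $L_\rho$ is isotropic. It is a cocycle because $\langle[L_\rho,L_\rho],L_\rho\rangle=0$. Since $L_\rho$ is maximal isotropic, it equals $L(\fl,\omega)$. Clearly $\fl+\fg(\CO)=\fg(\CK)$. If $y\in\ff$ and $\omega(y,\ff)=0$, then $\omega(y,\cdot)$ descends to $\fl/\ff=\fg(\CK)/\fg(\CO)$, so it is given by some $\varphi\in\fg^*(\CO)$. Then $y+\varphi\in L_\rho\cap\fa=0$. Hence $(\fl,\omega)$ is admissible if $\rho$ is of finite type.

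Now let $(\fl,\omega)$ be admissible. For $v\in\fd_{<0}$ write $v+(\langle v,\cdot\rangle\otimes1)T=y+\varphi$. If $v=w_j$, then $y=m_j$ and $\varphi=\sum_k\omega(m_j,m_k)f^k$. If $v\in t^{-1}\fg^*[t^{-1}]$, then $y=-\sum_iv(x^i)x_i$ and $\varphi=v-\sum_jv(m_j)f^j$. In both cases $\varphi$ agrees with $\omega(y,\cdot)$ on all $m_k$ and all $x^i$. Thus $L(\fl,\omega)$ contains a Lagrangian complement of $\fa$ and so equals it. It projects onto $\fl$, and \eqref{eq:L} gives $\rho=\gamma-T$.
\end{proof}

For example, let $\ff\subseteq\fg$ be a subalgebra with a non-degenerate $2$-cocycle, and pull the cocycle back to $\fl=\ff\ltimes\fg_{<0}$. The resulting $r$-matrix $\gamma+\sum_ix^i\otimes x_i$ is not $\epsilon$-graded unless $\ff=0$.

\begin{Prop}\label{Prop:finite}
If $\fg$ is simple, every $r$-matrix with coefficients in $\fd$ is of finite type.
\end{Prop}

\begin{proof}
We first find a non-constant scalar that preserves $L=L_\rho$, as in the geometrization of $r$-matrices \cite{Ab}. Identify $\fd(\CK)$ with $\fg\otimes\CK[\epsilon]$, where $\epsilon^2=0$. There is a multilinear polynomial $P$ in non-commuting variables that takes only scalar values on $\operatorname{End}(\fg)$ and does not vanish identically there \cite{Fo}. By multilinearity it takes scalar values on $\operatorname{End}(\fg)\otimes\CK[\epsilon]$ as well. By Burnside's theorem, the non-empty products of operators $\ad x$ span $\operatorname{End}(\fg)$. So $P$ takes a non-zero value on some such products. Replace each $x$ in them by the unique element of $L\cap(xt^{-1}+\fa)$. We obtain
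\[
z\in t^{-N}(\C^\times+t\,\CO[\epsilon]),\qquad N\ge1,\qquad zL\subseteq L.
\]

Let $E=\C(\!(z^{-1})\!)$ and let $v_i$ be a basis of $L\cap t^{-N}\fa$. Since $z^{-1}t^{-N}\fa=\fa$, the $v_i$ form a basis of $t^{-N}\fa$ over $\C[\![z^{-1}]\!]$, and hence a basis of $\fd(\CK)$ over $E$. The subspace $\bigoplus_i\C[z]v_i\subseteq L$ is complementary to $\fa$, so it equals $L$.

Consider the Killing form of $\fd(\CK)$ over $E$. It is twice the pull-back of the Killing form of the semisimple $E$-algebra $\fg(\CK)$, so its radical is $\epsilon\fg(\CK)$. Its Gram matrix in the basis $v_i$ has entries in $\C[z]$. Therefore the $\C[z]$-module $I=L\cap\epsilon\fg(\CK)$ contains an $E$-basis of $\epsilon\fg(\CK)$. It follows that $I+t^{-M}\epsilon\fg(\CO)=\epsilon\fg(\CK)$ for some $M$. An element of $\fl\cap t^M\fg(\CO)$ is orthogonal to both summands, so it is zero. Hence $\ff$ embeds into $\fg(\CO)/t^M\fg(\CO)$.
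\end{proof}

\subsection{The Hopf algebra of a splitting}\label{subsec:AN}

For a Lie algebra $\mathfrak q$, let $\Gamma(\mathfrak q)=\exp(\hbar\mathfrak q\hb)$ be the group defined by the Baker--Campbell--Hausdorff (BCH) series. Put $X=\Gamma(\fg(\CK))/\Gamma(\fg(\CO))$. If $\fm$ is any vector space complement of $\fg(\CO)$, each $\xi\in X$ has a unique representative $e^{\hbar u}$ with $u\in\fm\hb$.

Call a vector-valued function on $X^n$ \emph{regular} if it is a power series in $\hbar$ whose coefficients are polynomial in $u_1,\dots,u_n$ on each finite-dimensional subspace of $\fm$. A $\Gamma(\mathfrak q)$-valued function $g$ is regular if $\hbar^{-1}\log g$ is. Products and factorizations are computed order by order from the BCH series. So they preserve regularity, and the notion does not depend on $\fm$. The scalar regular functions on $X$ form an algebra $\CR$, which the coordinate $u$ identifies with $S(\fg^*(\CO))\hb$.

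Let $W$ be a complementary subalgebra and let $e(\xi)\in\Gamma(W)$ represent $\xi$. In this language, the quantization $\CA_\hbar(\fd,\rho_W)$ of \cite[Theorem 3.5, Lemma 3.6]{AN1} is the smash product of $U(\fg(\CO))$ and $\CR$, with
\be\label{eq:AN}
(h^{-1}\varphi h)(\xi)=\varphi(h\xi),\qquad \Delta(\varphi)(\xi,\eta)=\varphi(e(\xi)\eta),\qquad \Delta(h)=(h\otimes1)\,b(h,\cdot).
\ee
Here $\varphi\in\CR$, $h\in\Gamma(\fg(\CO))$, and $b(h,\xi)=e(h\xi)^{-1}he(\xi)$ is regarded as an element of $\CR\otimes U(\fg(\CO))$. The derivative of the last formula reads
\be\label{eq:ANx}
\Delta(x)=x\otimes1+\big(e^{-\hbar\ad u}x\big)_+\in x\otimes1+\CR\otimes\fg(\CO),\qquad x\in\fg(\CO),
\ee
where $(\cdot)_+$ is the projection along $W$. The Yangian $Y$ is the case $W=\fg_{<0}$.

\section{Quantization of $r$-matrices of finite type}\label{sec:twist}

In this section $\fg$ is any finite-dimensional Lie algebra, $\rho$ is the $r$-matrix of an admissible pair $(\fl,\omega)$, and $e,b,\Delta$ refer to $Y$. We prove the following.

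\begin{Thm}\label{Thm:twist}
The element $F_\rho$ of \eqref{eq:F} is a twist of $Y$, and $F_\rho-F_\rho^{21}=\hbar(\rho-\gamma)+O(\hbar^2)$. If $\rho=\rho_W$, then $F_\rho\Delta F_\rho^{-1}$ is the coproduct \eqref{eq:AN} attached to $W$.
\end{Thm}

Twists can be composed and inverted, so this and Proposition \ref{Prop:finite} give Theorem \ref{Thm:A}.

\subsection{Idea of the construction}

We would like to use $\fm$ in place of $W$ in \eqref{eq:AN}. But $\fm$ is not a subalgebra, and its failure to be one produces an associator with values in $\Gamma(\ff)$. We lift this associator to the central extension defined by $\omega$ and set the central element equal to $\hbar^{-1}$. Since $\omega$ is non-degenerate on $\ff$, the enveloping algebra then becomes a formal Weyl algebra. Its rigidity allows us to conjugate the last tensor factor away, and what remains is an ordinary twist.

\subsection{A dynamical twist}

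Let $\wt\fl=\fl\oplus\C\mathbf c$ be the central extension with bracket $[y,y']+\omega(y,y')\mathbf c$, and put $\wt\ff=\ff\oplus\C\mathbf c$. A bar denotes the map $\Gamma(\wt\fl)\to\Gamma(\fg(\CK))$. Through it $\Gamma(\wt\fl)$ acts on $X$, and the stabilizer of the base point is $\Gamma(\wt\ff)$. Let $s(\xi)\in\exp(\hbar\fm\hb)\subseteq\Gamma(\wt\fl)$ be the element for which $\bar s(\xi)$ represents $\xi$. For $h\in\Gamma(\wt\ff)$ define the regular functions
\be
q(\xi)=e(\xi)^{-1}\bar s(\xi),\qquad \wt b(h,\xi)=s(h\xi)^{-1}h\,s(\xi),\qquad \kappa(\xi,\eta)=s(s(\xi)\eta)^{-1}s(\xi)s(\eta).
\ee
The first takes values in $\Gamma(\fg(\CO))$ and the other two in $\Gamma(\wt\ff)$.

For $1\le i\le n+1$, let $g_i$ be a regular function of $\xi_1,\dots,\xi_{i-1}$, with values in $\Gamma(\fg(\CO))$ for $i\le n$ and in $\Gamma(\wt\ff)$ for $i=n+1$. Regard $g_i$ as an element of $Y^{\otimes n}\otimes U(\wt\ff)\hb$ by placing its variables in the first $i-1$ factors and its value in the $i$-th. We write $[g_1;\dots;g_{n+1}]$ for the product $g_1\cdots g_{n+1}$. The first relation in \eqref{eq:AN} gives the multiplication rule of an iterated wreath product:
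\be\label{eq:wreath}
[g_i(\boldsymbol\xi)]_i\cdot[g_i'(\boldsymbol\xi)]_i=[g_i(\boldsymbol\xi')\,g_i'(\boldsymbol\xi)]_i,\qquad \xi'_j=g'_j(\boldsymbol\xi)\xi_j.
\ee
By the other two relations, applying $\Delta$ to the $i$-th factor replaces $g_i$ by the two entries $g_i;b(g_i,\xi_i)$ and substitutes $e(\xi_i)\xi_{i+1}$ for $\xi_i$ in the later entries.

We have $\wt b(hh',\xi)=\wt b(h,h'\xi)\wt b(h',\xi)$, so $h\mapsto[\bar h;\wt b(h,\xi)]$ is a group homomorphism. Its derivative extends to an algebra homomorphism $\alpha\colon U(\wt\ff)\hb\to Y\otimes U(\wt\ff)\hb$ with $\alpha(\mathbf c)=1\otimes\mathbf c$. We work with the pair
\be
\alpha(h)=[\bar h;\wt b(h,\xi)],\qquad \Psi\coloneqq[1;q(\xi);\kappa(\xi,\eta)]\in Y\otimes Y\otimes U(\wt\ff)\hb.
\ee

\begin{Lem}\label{Lem:dyn}
The following hold.
\begin{enumerate}
\item $\Psi\cdot(1\otimes\alpha)\alpha(w)=(\Delta\otimes1)\alpha(w)\cdot\Psi$ for all $w\in U(\wt\ff)\hb$.
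\item $(\Delta\otimes1\otimes1)(\Psi)\cdot(1\otimes1\otimes\alpha)(\Psi)=(1\otimes\Delta\otimes1)(\Psi)\cdot\Psi^{234}$.
\item The counit, applied to any factor $Y$, sends $\alpha$ to the identity and $\Psi$ to $1$.
\end{enumerate}
\end{Lem}

\begin{proof}
It suffices to prove 1.\ for $w=h\in\Gamma(\wt\ff)$ and then differentiate. Put $h_\xi=\wt b(h,\xi)$. By \eqref{eq:wreath} the two sides are
\[
[\bar h;\ q(h\xi)\bar h_\xi;\ \kappa(h\xi,h_\xi\eta)\wt b(h_\xi,\eta)]\quad\text{and}\quad[\bar h;\ b(\bar h,\xi)q(\xi);\ \wt b(h,s(\xi)\eta)\kappa(\xi,\eta)].
\]
Both second entries equal $e(h\xi)^{-1}\bar h\bar s(\xi)$. Both third entries equal $s(hs(\xi)\eta)^{-1}hs(\xi)s(\eta)$.

For 2., abbreviate $\kappa=\kappa(\xi,\eta)$. The two sides are
\begin{gather*}
[1;\ q(\xi);\ q(s(\xi)\eta)\bar\kappa;\ \kappa(s(\xi)\eta,\kappa\zeta)\,\wt b(\kappa,\zeta)],\\
[1;\ q(\xi);\ b(q(\xi),\eta)q(\eta);\ \kappa(\xi,s(\eta)\zeta)\,\kappa(\eta,\zeta)].
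\end{gather*}
Since $\fg_{<0}$ is a subalgebra, $e(\xi)e(q(\xi)\eta)=e(s(\xi)\eta)$. So both third entries equal $e(s(\xi)\eta)^{-1}\bar s(\xi)\bar s(\eta)$. Both fourth entries equal $s(s(\xi)s(\eta)\zeta)^{-1}s(\xi)s(\eta)s(\zeta)$.

Finally, the counit sends $\Gamma(\fg(\CO))$ to $1$ and evaluates functions at the base point, where $e=s=1$. This gives 3.
\end{proof}

\subsection{Passing to the Weyl algebra}

Let $U'\subseteq U(\wt\ff)\hb$ be the subalgebra that is the image of $S(\wt\ff)\hb$ under $y_1\cdots y_n\mapsto\hbar^n\operatorname{sym}(y_1\cdots y_n)$. We give it the topology of $S(\wt\ff)\hb$. The map $Y^{\otimes n}\otimes U'\to Y^{\otimes n}\otimes U(\wt\ff)\hb$ is injective, because it multiplies the coefficient of each monomial by a power of $\hbar$.

The quotient of $U'$ by $\hbar\mathbf c-1$ is generated by the elements $p_x=\hbar x$, $x\in\ff$, which satisfy
\be\label{eq:weyl}
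[p_x,p_y]=\hbar p_{[x,y]}+\hbar\omega(x,y).
\ee
Symmetrized monomials in $p_i=p_{x_i}$ identify it with $\C[p_i]\hb$. Give $p_i$ \emph{order} $1$ and $\hbar$ order $2$. By \eqref{eq:weyl}, the product respects the resulting decreasing filtration. Let $\CW=\C[\![p_i,\hbar]\!]$ be the completion and $\lambda\colon\CW\to\C\hb$ the constant term. For $B=Y^{\otimes n}$ we extend the order and $\lambda$ to $B\otimes\CW=B[\![p_i]\!]$.

\begin{Lem}\label{Lem:expand}
The pair $(\alpha,\Psi)$ induces a homomorphism $\alpha\colon\CW\to Y\otimes\CW$ and an element $\Psi\in Y\otimes Y\otimes\CW$ that satisfy Lemma \ref{Lem:dyn}. Up to terms of order at least $3$,
\be\label{eq:expand}
\alpha(p_x)=1\otimes p_x+\hbar\,x\otimes1,\qquad\Psi=1+\hbar\,\Psi_1\otimes1,
\ee
where $\Psi_1=\sum_jf^j\otimes(m_j-w_j)+\frac12\sum_{j,k}\omega(m_j,m_k)f^j\otimes f^k$. Moreover, $\alpha(p_x)-1\otimes p_x$ is divisible by $\hbar$.
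\end{Lem}

\begin{proof}
Let $e(\xi)=e^{\hbar u}$ and $e(\eta)=e^{\hbar u'}$, and put $m(u)=\sum_jf^j(u)m_j$. Let a subscript $\wt\ff$ denote the projection $\wt\fl\to\wt\ff$ along $\fm$. The BCH series gives
\begin{align*}
\log q(\xi)&=\hbar(m(u)-u)+O(\hbar^2),\\
\log\kappa(\xi,\eta)&=\tfrac12\hbar^2[m(u),m(u')]_{\wt\ff}+O(\hbar^3),\\
\alpha(x)&=x\otimes1+1\otimes x+\hbar[x,m(u)]_{\wt\ff}+O(\hbar^2).
\end{align*}
In the last two lines the error terms are regular functions with values in $\wt\ff\hb$. Hence $\Psi\in Y\otimes Y\otimes U'$ and $\alpha(\hbar x)\in1\otimes\hbar x+\hbar\,Y\otimes U'$. By injectivity, Lemma \ref{Lem:dyn} holds over $U'$. Since $\alpha(\hbar\mathbf c)=1\otimes\hbar\mathbf c$, everything descends to the quotient. Since $\alpha(p_x)$ has order at least $1$, it extends to $\CW$.

In $\CW$, the element $\hbar[y,y']_{\wt\ff}$ equals $\omega(y,y')$ up to order at least $1$. Together with $\omega(\ff,\fm)=0$, this gives \eqref{eq:expand}.
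\end{proof}

\begin{Lem}\label{Lem:rigid}
\begin{enumerate}
\item The centralizer of $1\otimes\CW$ in $B\otimes\CW$ is $B\otimes1$.
\item There is a unique $G\in Y\otimes\CW$ with $\lambda(G)=1$ and $G\alpha(w)=(1\otimes w)G$ for all $w\in\CW$. Up to order at least $2$, it equals $1+\sum_ix^i\otimes p_i$. In particular, $G$ is invertible.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $\beta\colon\CW\to B\otimes\CW$ be either $w\mapsto1\otimes w$ or $\alpha$. Write $\beta(p_x)=p_x+\hbar\beta_x$ and put
\[
\nabla_xv=\hbar^{-1}\big(p_xv-v\beta(p_x)\big)=\hbar^{-1}[p_x,v]-v\beta_x,\qquad v\in B\otimes\CW.
\]
Then $[\nabla_x,\nabla_y]=\nabla_{[x,y]}$, since the central terms from left and right multiplication cancel. By \eqref{eq:weyl}, the operator $\nabla_{x^i}-\partial/\partial p_i$ does not decrease the order. For a multi-index $I$, let $\nabla^I$ be the corresponding ordered monomial in the $\nabla_{x^i}$, and set
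\[
\Theta(v)=\sum_I\lambda(\nabla^Iv)\,\frac{p^I}{I!}.
\]
By Taylor's formula, $1-\Theta$ strictly increases the order. So $\Theta$ is bijective, and $\lambda\Theta=\lambda$.

By the PBW theorem, $\Theta(v)\in B$ if and only if $\lambda(\nabla_av)=0$ for all $a$ in the augmentation ideal $U(\ff)\ff$. This says that $\Theta(\nabla_xv)=0$, or equivalently $\nabla_xv=0$, for all $x\in\ff$. Hence $\lambda$ maps the joint kernel of the $\nabla_x$ bijectively onto $B$. This proves 1.\ and shows that
\be
G=\sum_{n\ge0}(1-\Theta)^n(1)
\ee
is the unique solution in 2. The part of order $0$ of $\nabla_{x^i}G=0$, together with \eqref{eq:expand}, shows that the coefficient of $p_i$ in $G$ is $x^i$ modulo $\hbar$.
\end{proof}

\subsection{The twist}

We now define
\be\label{eq:F}
F_\rho\coloneqq\lambda\Big(G^{13}G^{23}\,\Psi^{-1}\,(\Delta\otimes1)(G)^{-1}\Big)\in Y\otimes Y.
\ee

\begin{proof}[Proof of Theorem \ref{Thm:twist}]
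Define $J\in Y\otimes Y\otimes\CW$ by
\be\label{eq:J}
J\,G^{13}G^{23}=(\Delta\otimes1)(G)\,\Psi.
\ee
Both $G^{13}G^{23}$ and $(\Delta\otimes1)(G)\Psi$ conjugate $(1\otimes\alpha)\alpha(w)$ into $1\otimes1\otimes w$. For the first this follows from Lemma \ref{Lem:rigid}.2 applied twice, and for the second we also use Lemma \ref{Lem:dyn}.1. So $J$ commutes with $\CW$. By Lemma \ref{Lem:rigid}.1, $J\in Y\otimes Y$ and $F_\rho=J^{-1}$.

Write $G^{12,4}$, $G^{23,4}$ and $G^{123,4}$ for the images of $G$ under iterated coproducts in the indicated factors. From \eqref{eq:J} we get
\begin{align*}
(\Delta\otimes1)(J)J^{12}G^{14}G^{24}G^{34}&=(\Delta\otimes1)(J)\,G^{12,4}\,\Psi^{124}\,G^{34}\\
&=(\Delta\otimes1)(J)\,G^{12,4}G^{34}\,(1\otimes1\otimes\alpha)(\Psi)\\
&=G^{123,4}\,(\Delta\otimes1\otimes1)(\Psi)\,(1\otimes1\otimes\alpha)(\Psi),\\
(1\otimes\Delta)(J)J^{23}G^{14}G^{24}G^{34}&=(1\otimes\Delta)(J)\,G^{14}G^{23,4}\,\Psi^{234}\\
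&=G^{123,4}\,(1\otimes\Delta\otimes1)(\Psi)\,\Psi^{234}.
\end{align*}
These agree by Lemma \ref{Lem:dyn}.2. Hence $(\Delta\otimes1)(J)J^{12}=(1\otimes\Delta)(J)J^{23}$, which is the twist equation for $F_\rho$. By Lemma \ref{Lem:dyn}.3, the counit sends $G$ to a central element of $\CW$ with constant term $1$, that is, to $1$. So $J$ is counital.

Next, apply $\lambda$ to \eqref{eq:J}. We have $\lambda(p_ip_j)=\frac\hbar2\omega(x_i,x_j)$ and $\sum_j\omega(x_i,x_j)x^j=x_i$. Lemmas \ref{Lem:expand} and \ref{Lem:rigid} therefore give
\[
J\Big(1+\frac\hbar2\sum_ix^i\otimes x_i\Big)=1+\hbar\Psi_1+O(\hbar^2).
\]
Comparing with \eqref{eq:T}, we find $J=1+O(\hbar)$ and $J-J^{21}=\hbar T+O(\hbar^2)$. Since $T=\gamma-\rho$, this is the claim about $F_\rho$.

Finally, if $(\fl,\omega)=(W,0)$, then $G=\kappa=1$ and $J=q$. By \eqref{eq:AN}, the conjugate $q^{-1}\Delta(\varphi)q$ is the function $\varphi(s(\xi)\eta)$, and $q^{-1}\Delta(h)q=(h\otimes1)\,s(h\xi)^{-1}hs(\xi)$. These are the formulas \eqref{eq:AN} for $W$.
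\end{proof}

\begin{Exp}\label{Exp:cocycle}
The $r$-matrices without $\fg\otimes\fg$-component are those with $\ff=0$. Then $\fl=W$ is a complementary subalgebra and $\omega$ is any $2$-cocycle on $W$. Regarding $\omega$ as an element of $\fg^*(\CO)\otimes\fg^*(\CO)$, we have $\rho=\rho_W-\omega$. Moreover, $\kappa=\exp(\hbar^2\psi_\omega\mathbf c)$, where $\psi_\omega=\frac12\omega+O(\hbar)\in\CR\otimes\CR$ is an additive $2$-cocycle on the group $\Gamma(W)$. So
\[
F_\rho=\exp(-\hbar\psi_\omega)F_{\rho_W}.
\]
The function $\hbar^2\psi_\omega$ is a power series in $\hbar u$ and $\hbar u'$. Hence $\exp(\hbar^2\psi_\omega)$ is a twist of $\CA_\hbar(\fd,\rho_W)$ of $\epsilon$-degree $0$.
\end{Exp}

\section{Graded quantizations and the Etingof--Kazhdan functor}\label{sec:period}

In this section $\fg$ is a finite-dimensional DG Lie algebra, $W$ is a DG subalgebra complementary to $\fg(\CO)$, and $\delta=\delta_{\rho_W}$. All maps are chain maps of cohomological degree $0$, formulas are read with the Koszul sign rule, and a quantization keeps the differential of $U(\fa)\hb$. The construction of Section \ref{subsec:AN} carries over to this setting \cite[Remark 1.8]{AN1}.

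A \emph{quantization functor} $Q$ is a universal formula that makes $S(\mathfrak b)\hb$, with its usual unit and counit, into a quantization of $\mathfrak b$ for every Lie bialgebra $\mathfrak b$ in a $\C$-linear symmetric tensor category. Universal means that in each component of the product and the coproduct, the coefficient of $\hbar^n$ is a fixed linear combination of compositions of permutations, brackets and exactly $n$ cobrackets. Every associator gives such a functor \cite{EK1,EK2}. These formulas are continuous on $S(\fa)$, because the subspaces $t^N\fa$ are ideals and each coefficient uses the continuous map $\delta$ a bounded number of times.

The space $\mathsf H_1$ and the map $\per$ in the next statement are defined in Section \ref{subsec:period}.

\begin{Thm}\label{Thm:period}
Let $Q$ be a quantization functor.
\begin{enumerate}
\item The period is a bijection from the isomorphism classes of $\epsilon$-graded quantizations of $\delta$ to $\mathsf H_1$.
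\item $\CA_\hbar(\fd,\rho_W)\cong Q(\fa,\delta)$ as $\epsilon$-graded quantizations. For $\rho_W=\gamma$ the isomorphism can be chosen to preserve the loop grading as well, so that it restricts to the polynomial forms quantizing $\fd[t]$.
\item If $\fg$ is an ordinary Lie algebra and $\rho=\rho_W-\omega$ is as in Example \ref{Exp:cocycle}, then $\CA_\hbar(\fd,\rho)\cong Q(\fa,\delta_\rho)$.
\end{enumerate}
\end{Thm}

\subsection{The period}\label{subsec:period}

In Sections \ref{subsec:period} and \ref{subsec:approx}, ``graded'' refers to a fixed choice among the $\epsilon$-grading, the loop grading, or both. In the last two cases $\delta=\delta_\gamma$.

A \emph{cocycle} is a pair of maps $\sigma\colon\wedge^2\fa\to\fa$ and $\tau\colon\fa\to\wedge^2\fa$ that define a first order deformation of the Lie bialgebra $(\fa,[\cdot,\cdot],\delta)$. The \emph{coboundary} $\partial\chi$ of a map $\chi\colon\fa\to\fa$ is the cocycle
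\be\label{eq:cob}
\sigma(a,b)=[\chi a,b]+[a,\chi b]-\chi[a,b],\qquad\tau=\delta\chi-(\chi\otimes1+1\otimes\chi)\delta.
\ee
We say that $(\sigma,\tau)$ has \emph{weight} $k$ if $\hbar^k\sigma$ and $\hbar^{k+1}\tau$ are homogeneous of degree $0$, and that $\chi$ has weight $k$ if $\hbar^k\chi$ is. Let $\mathsf H_k$ be the space of cocycles of weight $k$ modulo coboundaries of maps of weight $k$.

Recall that $\fa$ is the space of primitive elements of $U(\fa)$. We also use the following case of Cartier's theorem; see \cite[Chapter XVIII]{Ka2}. Let $\zeta\in S^{\ge1}(\fa)^{\otimes2}$ be symmetric. Then
\be\label{eq:cartier}
\zeta\otimes1+(\Delta_0\otimes1)\zeta=1\otimes\zeta+(1\otimes\Delta_0)\zeta\quad\Longrightarrow\quad\zeta=\Delta_0v-v\otimes1-1\otimes v,
\ee
where $v=\sum_n\operatorname{mult}(\zeta_n)/(2^n-2)$. Here $\zeta_n$ is the part of total polynomial degree $n$ and $\operatorname{mult}$ is the product of $S(\fa)$. The map $\zeta\mapsto v$ is continuous and respects gradings and differentials.

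Let $B$ be a graded quantization of $\delta$. Put $\delta_B=\Delta-\Delta^\op$ and $\Delta^+=\frac12(\Delta+\Delta^\op)$, and let $P_{23}$ swap the last two of three factors. As in any bialgebra, $\delta_B$ satisfies the co-Jacobi identity, and
\begin{align}
(\Delta\otimes1)\delta_B&=(1\otimes\delta_B)\Delta+P_{23}(\delta_B\otimes1)\Delta,\label{eq:coleib}\\
\delta_B[v,w]&=[\Delta^+v,\delta_Bw]+[\delta_Bv,\Delta^+w].\label{eq:compat}
\end{align}
A \emph{lift} is a graded map $\iota$ from $\fa$ to the kernel of the counit of $B$ that reduces to the inclusion modulo $\hbar$. Symmetrized products extend it to a linear isomorphism $\operatorname{sym}_\iota\colon S(\fa)\hb\to B$. The lift is \emph{normalized} if
\be\label{eq:norm}
\Delta\iota=\iota\otimes1+1\otimes\iota+\tfrac\hbar2(\iota\otimes\iota)\delta+O(\hbar^2).
\ee

\begin{Lem}\label{Lem:period}
Normalized lifts exist. For each of them there is a cocycle $(\sigma_\iota,\tau_\iota)$ of weight $1$ with
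\be\label{eq:sigmatau}
[\iota a,\iota b]=\iota\big([a,b]+\hbar\sigma_\iota(a,b)\big)+O(\hbar^2),\qquad\delta_B\iota=\hbar(\iota\otimes\iota)(\delta+\hbar\tau_\iota)+O(\hbar^3).
\ee
As $\iota$ varies, these cocycles run through exactly one class $\per(B)\in\mathsf H_1$.
\end{Lem}

\begin{proof}
For any lift, the error in \eqref{eq:norm} at order $\hbar$ is symmetric. By coassociativity it satisfies the hypothesis of \eqref{eq:cartier}, so it can be removed by changing $\iota$ at order $\hbar$.

Let $\iota$ be normalized. Then \eqref{eq:sigmatau} defines skew maps $\sigma_\iota$ and $\tau_\iota$, a priori with values in $U(\fa)$ and $U(\fa)^{\otimes2}$. Apply $\Delta$ to the first formula. By \eqref{eq:norm} and the cocycle identity for $\delta$, the element $\sigma_\iota(a,b)$ is primitive. The coefficient of $\hbar^2$ in \eqref{eq:coleib}, composed with $\iota$, reads
\[
(\Delta_0\otimes1)\tau_\iota+\tfrac12(\delta\otimes1)\delta=\tau_\iota^{13}+\tau_\iota^{23}+\tfrac12(1\otimes\delta)\delta+\tfrac12P_{23}(\delta\otimes1)\delta.
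\]
The terms containing $\delta$ cancel by the co-Jacobi identity, so $\tau_\iota$ takes values in $\wedge^2\fa$.

Thus the commutator and $\hbar^{-1}\delta_B$ preserve $\iota(\fa)[\hbar]$ modulo $\hbar^2$. They satisfy the Jacobi and co-Jacobi identities. They are compatible by \eqref{eq:compat}, since $\Delta^+\iota=\iota\otimes1+1\otimes\iota+O(\hbar^2)$. So $(\sigma_\iota,\tau_\iota)$ is a cocycle.

By \eqref{eq:norm}, the normalized lifts are exactly the lifts $\iota(1+\hbar\chi)+O(\hbar^2)$ with $\chi\colon\fa\to\fa$ of weight $1$. Substituting into \eqref{eq:sigmatau} changes the cocycle by $\partial\chi$.
\end{proof}

\subsection{Constructing isomorphisms}\label{subsec:approx}

Let $B,B'$ be graded quantizations of $\delta$, and fix a normalized lift $\iota$ for $B$. For $k\ge1$, a \emph{$k$-approximation} is a graded $\C\hb$-linear map $\Phi\colon B\to B'$ that is the identity modulo $\hbar$, preserves the unit and the counit, and satisfies
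\[
\Phi(v)\Phi(w)=\Phi(vw)+\hbar^k\mu(v,w)+O(\hbar^{k+1}),\qquad\Delta'\Phi=(\Phi\otimes\Phi)\Delta+\hbar^k\zeta+O(\hbar^{k+1})
\]
for some maps $\mu$ and $\zeta$ with $\zeta|_\fa=0$. Define $\sigma_\Phi$ and $\tau_\Phi$ on $\fa$ by
\[
\sigma_\Phi(a,b)=\mu(a,b)-\mu(b,a),\qquad\delta_{B'}\Phi\iota=(\Phi\otimes\Phi)\delta_B\iota+\hbar^{k+1}\tau_\Phi+O(\hbar^{k+2}).
\]

\begin{Lem}\label{Lem:approx}
The pair $(\sigma_\Phi,\tau_\Phi)$ is a cocycle of weight $k$. If its class in $\mathsf H_k$ vanishes, there is a $(k+1)$-approximation congruent to $\Phi$ modulo $\hbar^k$.
\end{Lem}

\begin{proof}
Identify $B$ with $B'$ through $\Phi$, and subtract each identity for $B$ from the same identity for $B'$. The multiplicativity of the coproducts gives, in Sweedler's notation,
\be\label{eq:muzeta}
\begin{split}
\Delta_0\mu(v,w)+\zeta(vw)={}&\zeta(v)\Delta_0w+\Delta_0v\,\zeta(w)\\
&+\mu(v_{(1)},w_{(1)})\otimes v_{(2)}w_{(2)}+v_{(1)}w_{(1)}\otimes\mu(v_{(2)},w_{(2)}).
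\end{split}
\ee
Antisymmetrizing in $v,w\in\fa$ shows that $\sigma_\Phi$ takes primitive values.

For the remaining identities, note that $\Delta'-\Delta$ and $\delta_{B'}-\delta_B$ are $O(\hbar^k)$ on $B$ and $O(\hbar^{k+1})$ on $\iota(\fa)$. Hence the error terms in \eqref{eq:norm} and \eqref{eq:sigmatau}, and the terms containing $\sigma_\iota$ or $\tau_\iota$, do not contribute to the following coefficients. The coefficient of $\hbar^{k+1}$ in \eqref{eq:coleib} is $(\Delta_0\otimes1)\tau_\Phi=\tau_\Phi^{13}+\tau_\Phi^{23}$, so $\tau_\Phi$ takes values in $\wedge^2\fa$. The coefficient of $\hbar^{k+1}$ in \eqref{eq:compat} is
\[
\tau_\Phi[a,b]+\delta\sigma_\Phi(a,b)=[\Delta_0a,\tau_\Phi b]+\big(\sigma_\Phi(a,\cdot)\otimes1+1\otimes\sigma_\Phi(a,\cdot)\big)\delta b-(a\leftrightarrow b),
\]
which is the linearized compatibility condition. The coefficient of $\hbar^k$ in the Jacobi identity is its linearization for $\sigma_\Phi$. The coefficient of $\hbar^{k+2}$ in the co-Jacobi identity says that the cyclic sum of $(\tau_\Phi\otimes1)\delta+(\delta\otimes1)\tau_\Phi$ vanishes. So $(\sigma_\Phi,\tau_\Phi)$ is a cocycle.

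Suppose that it equals $-\partial\chi_1$. We correct $\Phi$ three times, letting endomorphisms of $S(\fa)$ act on $B$ through $\operatorname{sym}_\iota$.

First, extend $\chi_1$ by zero on $S^n(\fa)$ for $n\ne1$ and replace $\Phi$ by $\Phi(1+\hbar^k\chi_1)$. This is a $k$-approximation with $\sigma_\Phi=\tau_\Phi=0$.

Second, by associativity $\mu$ is a Hochschild cocycle, so it defines a square-zero extension of $U(\fa)$ by itself. Since $\sigma_\Phi=0$, the inclusion of $\fa$ into this extension is a Lie homomorphism. Extending it to $U(\fa)$ gives a map $\chi_2$ with
\[
\chi_2(vw)=\chi_2(v)w+v\chi_2(w)+\mu(v,w),\qquad\chi_2(1)=0,\qquad\chi_2|_\fa=0.
\]
This recursion shows that $\chi_2$ is homogeneous, depends linearly on $\mu$, and takes values in the kernel of the counit. Replace $\Phi$ by $\Phi(1+\hbar^k\chi_2)$. Now $\mu=0$. Because $\chi_2$ kills $1$ and $\iota(\fa)$, we still have $\zeta|_\fa=0$ and $\tau_\Phi=0$. By \eqref{eq:muzeta}, $\zeta$ is a derivation, so $\zeta=0$.

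Third, let $\zeta'$ be the coefficient of $\hbar^{k+1}$ in $\Delta'\Phi-(\Phi\otimes\Phi)\Delta$. For $a\in\fa$, the tensor $\zeta'(a)$ is symmetric because $\tau_\Phi=0$. By coassociativity and \eqref{eq:cartier}, it equals $\Delta_0\chi_3(a)-\chi_3(a)\otimes1-1\otimes\chi_3(a)$ for a map $\chi_3\colon\fa\to S(\fa)$. Extend $\chi_3$ by zero. Then $\Phi(1-\hbar^{k+1}\chi_3)$ is a $(k+1)$-approximation.
\end{proof}

\begin{Cor}\label{Cor:iso}
If $\per(B)=\per(B')$ and $\mathsf H_k=0$ for all $k\ge2$, then $B\cong B'$ as graded quantizations.
\end{Cor}

\begin{proof}
Choose normalized lifts $\iota,\iota'$ with the same cocycle. Then $\Phi=\operatorname{sym}_{\iota'}\circ\operatorname{sym}_\iota^{-1}$ is a $1$-approximation with $\sigma_\Phi=\tau_\Phi=0$. Apply Lemma \ref{Lem:approx} repeatedly and pass to the $\hbar$-adic limit.
\end{proof}

\subsection{Vanishing of the two periods}

\begin{Prop}\label{Prop:perA}
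The period of $\CA_\hbar(\fd,\rho_W)$ is zero.
\end{Prop}

\begin{proof}
The algebra is the smash product of $U(\fg(\CO))$ with the commutative algebra $\CR$. So it has an anti-automorphism $\theta$ that is the identity on $\CR$ and $-1$ on $\fg(\CO)$. By \eqref{eq:ANx} and $\Delta(\CR)\subseteq\CR\otimes\CR$, we have $\Delta\theta=(\theta\otimes\theta)\Delta$.

Let $\nu$ be the composition of $\theta$, the antipode, and the automorphism that acts by $(-1)^n$ in $\epsilon$-degree $2n$. Then $\nu$ is a graded ring automorphism with
\[
\nu(\hbar)=-\hbar,\qquad\nu\equiv\mathrm{id}\pmod\hbar,\qquad\Delta\nu=(\nu\otimes\nu)\Delta^\op.
\]
Apply $\nu$ to \eqref{eq:norm} and \eqref{eq:sigmatau}. We see that $\nu\iota$ is a normalized lift with cocycle $(-\sigma_\iota,-\tau_\iota)$. So the period equals its own negative.
\end{proof}

For a Lie bialgebra $\mathfrak b$, let $D=[\cdot,\cdot]\circ\delta\colon\mathfrak b\to\mathfrak b$. Applying the bracket to the cocycle identity shows that $D$ is a derivation. Dually, it is a coderivation. In other words, $\partial D=0$.

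\begin{Prop}\label{Prop:perQ}
For every Lie bialgebra $\mathfrak b$, the inclusion $\iota\colon\mathfrak b\to Q(\mathfrak b)$ is a normalized lift with $\sigma_\iota=\tau_\iota=0$.
\end{Prop}

\begin{proof}
An operation with one input, one cobracket and at least two outputs is a multiple of $\delta$. With the counit axiom, this shows that $\iota$ is normalized. The proof of Lemma \ref{Lem:period} needs no grading, so $(\sigma_\iota,\tau_\iota)$ is a cocycle. Here $\sigma_\iota$ is a universal operation $\mathfrak b\otimes\mathfrak b\to\mathfrak b$ with one cobracket and two brackets. Likewise $\tau_\iota$ is a universal operation $\mathfrak b\to\mathfrak b\otimes\mathfrak b$ with two cobrackets and one bracket.

Using the cocycle identity, we may assume that the cobracket in $\sigma_\iota$ is applied directly to an input. Write $\delta(a)=a'\otimes a''$. By skew-symmetry and the Jacobi identity, each multilinear Lie word in $a',a'',b$ is a multiple of $[Da,b]$. Since $\sigma_\iota$ is skew, and by the transposed argument for $\tau_\iota$, we get
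\[
\sigma_\iota(a,b)=c\,([Da,b]+[a,Db])=c\,D[a,b],\qquad\tau_\iota=c'\,\delta D,
\]
with constants $c,c'$ that depend only on $Q$.

The linearized Jacobi identity now says that $c$ times the cyclic sum of $[D[a_1,a_2],a_3]$ vanishes in every Lie bialgebra. Take $\mathfrak{sl}_2$ with its standard basis and $\delta(e)=e\wedge h$, $\delta(f)=f\wedge h$, $\delta(h)=0$. Then $D$ is a non-zero multiple of $\ad h$, and for $\ad h$ the cyclic sum at $(e,f,h)$ is $8h$. Hence $c=0$. The linearized co-Jacobi identity for the dual Lie bialgebra $\mathfrak{sl}_2^*$ is the transpose of the same equation, so $c'=0$.
\end{proof}

\subsection{The comparison}

\begin{proof}[Proof of Theorem \ref{Thm:period}]
For the $\epsilon$-grading, a cocycle of weight $k$ has $\sigma$ of degree $2k$ and $\tau$ of degree $2k+2$. Since $\fa$ lies in degrees $0$ and $2$, both vanish for $k\ge2$. So $\per$ is injective by Corollary \ref{Cor:iso}.

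Let $(\sigma,\tau)$ be a cocycle of weight $1$. Then $([\cdot,\cdot]+\hbar\sigma,\delta+\hbar\tau)$ is a Lie bialgebra structure on $\fa\hb$. Indeed, the quadratic terms of the three axioms are maps to $\fa$, $\fa^{\otimes2}$ and $\fa^{\otimes3}$ of degrees $4$, $6$ and $8$, so they vanish. Applying $Q$ over $\C\hb$ gives an $\epsilon$-graded quantization of $\delta$. By Proposition \ref{Prop:perQ}, the inclusion of $\fa$ has cocycle $(\sigma,\tau)$. This proves 1.

Part 2.\ follows from Propositions \ref{Prop:perA} and \ref{Prop:perQ} and Corollary \ref{Cor:iso}. For $\gamma$ we apply them with both gradings.

For 3., put $\tau_\omega(a)=[\omega,\Delta_0a]$, so that $\delta_\rho=\delta-\tau_\omega$. Twisting by $\exp(\hbar^2\psi_\omega)$ changes neither the product nor the coproduct modulo $\hbar^2$, and it changes the cocycle of a normalized lift by
\be\label{eq:shift}
(\sigma_\iota,\tau_\iota)\longmapsto(\sigma_\iota,\tau_\iota+\tau_\omega).
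\ee
Let $\vartheta$ be an indeterminate of degree $0$. Put $B=Q(\fa,\delta-\vartheta\hbar\tau_\omega)$, and let $B'$ be the twist of $\CA_\hbar(\fd,\rho_W)$ by $\exp(-\vartheta\hbar^2\psi_\omega)$. These are $\epsilon$-graded quantizations of $\delta$ over $\C[\vartheta]$, and their structure maps are power series in $\hbar$ and $\vartheta\hbar^2$. Both have a normalized lift that is independent of $\vartheta$ and has cocycle $(0,-\vartheta\tau_\omega)$.

Run the proof of Corollary \ref{Cor:iso} over $\C[\vartheta]$. All the cocycles $(\sigma_\Phi,\tau_\Phi)$ are zero, so we can take $\chi_1=0$ at every step. The corrections $\hbar^k\chi_2$ and $\hbar^{k+1}\chi_3$ are obtained from the errors $\hbar^k\mu$ and $\hbar^{k+1}\zeta'$ by linear maps independent of $\vartheta$. By induction, the resulting isomorphism is a power series in $\hbar$ and $\vartheta\hbar^2$ with constant term the identity. We may therefore substitute $\vartheta=\hbar^{-1}$. This turns $B$ into $Q(\fa,\delta_\rho)$ and, by Example \ref{Exp:cocycle}, $B'$ into $\CA_\hbar(\fd,\rho)$.
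\end{proof}

\begin{Cor}\label{Cor:EK}
For every finite-dimensional DG Lie algebra $\fg$ and every $r$-matrix $\rho$, the Etingof--Kazhdan quantization of $\delta_\rho$ is isomorphic to a twist of $Y$.
\end{Cor}

\begin{proof}
Enriquez and Halbout \cite{EH} show by universal formulas that an Etingof--Kazhdan functor sends Lie bialgebras related by a classical twist to Hopf algebras related, up to isomorphism, by a twist. Apply this to the classical twist $\rho-\gamma$ and use Theorem \ref{Thm:period}.2.
\end{proof}

\begin{Exp}\label{Exp:abelian}
Let $\fg=\C x$. Then $\fa$ is abelian, $\delta_\gamma=0$, and all coboundaries vanish. Put $\sigma(x,xt)=-\sigma(xt,x)=x^*$ and let $\sigma$ vanish on all other pairs of monomials. Then $(\sigma,0)$ is a non-trivial cocycle of weight $1$ for both gradings. So a bi-graded quantization of $\delta_\gamma$ need not be unique if $\fg$ is not simple.
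\end{Exp}

\section{Uniqueness and classification for simple Lie algebras}\label{sec:simple}

In this section $\fg$ is simple with Killing form $\kappa_0$, and we identify $\fd$ with $\fg[\epsilon]$, where $\epsilon^2=0$. We compute the spaces $\mathsf H_k$ for each of the two gradings.

\begin{Thm}\label{Thm:simple}
\begin{enumerate}
\item For $\delta_\gamma$ and the loop grading, $\mathsf H_k=0$ for all $k\ge1$. Hence $Y$ is the only loop graded quantization of $\delta_\gamma$.
\item For $\delta_{\rho_W}$ and the $\epsilon$-grading, $\omega\mapsto(0,\tau_\omega)$ induces an isomorphism $H^2(W,\C)\cong\mathsf H_1$. Hence every $\epsilon$-graded quantization is isomorphic to the twist of $\CA_\hbar(\fd,\rho_W)$ by $\exp(\hbar^2\psi_\omega)$ for a unique class $[\omega]$.
\end{enumerate}
\end{Thm}

The two conclusions about quantizations follow from Corollary \ref{Cor:iso}, Theorem \ref{Thm:period}.1, Proposition \ref{Prop:perA} and \eqref{eq:shift}. Moreover, $H^2(\fg_{<0},\C)\ne0$, because $\fg_{<0}$ is graded in negative degrees and is not free. So Theorem \ref{Thm:simple} implies Theorem \ref{Thm:C}.

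\subsection{Low degree cohomology of current algebras}

For a commutative unital algebra $R$, there is a natural isomorphism $H_2(\fg\otimes R)\cong\Omega^1_R/dR$ \cite{Ka1}. We need the following values:
\be\label{eq:H2}
\begin{array}{c|cccc}
R&\C[t]&\C[t^{\pm1}]&\C[t,\epsilon]&\C[t^{\pm1},\epsilon]\\ \hline
\Omega^1_R/dR&0&\C\,t^{-1}dt&\epsilon\,\C[t]\,dt&\C\,t^{-1}dt\oplus\epsilon\,\C[t^{\pm1}]\,dt.
\end{array}
\ee
For degree $3$ we give a direct argument. It follows the method of \cite{Ca} and of the uniqueness proof in \cite{AN1}.

\begin{Lem}\label{Lem:H3}
Let $R=\C[t^{\pm1}]$ or $R=\C[t^{\pm1},\epsilon]$, and let $\Xi$ be a $3$-cocycle on $\fg\otimes R$ that vanishes on $\wedge^3\fg$. In the second case, assume also that $\Xi(\epsilon\fg,\epsilon\fg,\epsilon\fg\otimes R)=0$. Then $\Xi$ is a coboundary.
\end{Lem}

\begin{proof}
The Hochschild--Serre spectral sequence \cite{HS} has $E_2=H^\bullet(\fg\otimes R,\fg)\otimes H^\bullet(\fg)$, and $H^1(\fg)=H^2(\fg)=0$. So we may assume that $\Xi$ is $\fg$-invariant and vanishes whenever one argument lies in $\fg$. This preserves the last hypothesis, since coboundaries vanish on the abelian ideal $\epsilon\fg\otimes R$. By the classification of invariant trilinear forms on $\fg$,
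\[
\Xi(xa,yb,zc)=\kappa_0([x,y],z)\,\varphi(a,b,c)+\operatorname{tr}\big((xy+yx)z\big)\,\psi(a,b,c).
\]
Here $\varphi$ is symmetric with $\varphi(1,\cdot,\cdot)=0$, the form $\psi$ is alternating, and the second term occurs only for $\fg=\mathfrak{sl}_n$ with $n\ge3$. Let $e,f,h$ be the $\mathfrak{sl}_2$-triple of the first simple root. The trace term vanishes on its span.

We first treat $\varphi$. The equation $d\Xi(ea_1,fa_2,ea_3,fa_4)=0$ reads
\[
\varphi(a_1a_2,a_3,a_4)+\varphi(a_1,a_2,a_3a_4)=\varphi(a_1,a_2a_3,a_4)+\varphi(a_2,a_3,a_1a_4).
\]
So $(a,b)\mapsto\varphi(a,b,\cdot)$ defines a commutative square-zero extension of $R$ by the linear dual $R^*$. This extension splits. Indeed, any lift of $t$ is invertible. Moreover, $\varphi(\epsilon,\epsilon,\cdot)$ vanishes on $\epsilon R$, so it lies in $\epsilon R^*$, and therefore $\epsilon$ has a lift of square zero. Hence
\[
\varphi(a,b,c)=\beta(ab,c)-\beta(a,bc)-\beta(b,ac)
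\]
for a bilinear form $\beta$. Let $\beta_+$ and $\beta_-$ be its symmetric and skew parts.

For a bilinear form $\beta'$, write $\Sigma\beta'=\beta'(ab,c)+\beta'(bc,a)+\beta'(ca,b)$. Then $\varphi=\Sigma\beta_-+2\beta_+(ab,c)-\Sigma\beta_+$. So $\beta_+(ab,c)$ is symmetric in $a,b,c$, which gives $\beta_+(a,b)=\ell(ab)$ for a linear form $\ell$. Thus $\varphi=\Sigma\beta_--\ell(abc)$, and $\varphi(1,1,1)=0$ gives $\ell(1)=0$.

Every monomial other than $1$ has a non-zero eigenvalue under $t\partial_t$ or $\epsilon\partial_\epsilon$. So $\ell$ is a sum of at most two forms $\ell'\circ E$ with $E$ a derivation. We have $\ell'(E(abc))=\Sigma\beta'$ for the skew form $\beta'(a,b)=\ell'(E(a)b-aE(b))$. Altogether, $\varphi=\Sigma\beta''$ with $\beta''$ skew. The first term of $\Xi$ is then the coboundary of $-\kappa_0\otimes\beta''$.

We may now assume that $\varphi=0$ and $\fg=\mathfrak{sl}_n$. The element $z=\operatorname{diag}(1,1,-2,0,\dots,0)$ commutes with $e,f,h$. The equation $d\Xi(ea,fb,hc,zu)=0$ reads
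\[
\psi(ab,c,u)+\psi(bc,a,u)+\psi(ca,b,u)=0.
\]
Together with skew-symmetry, these are the defining relations of $\Omega^1_R/dR$. So $\psi(a,b,u)$ depends only on $u$ and the class of $a\,db$. By \eqref{eq:H2}, every class has a representative $a'dt$. Using this twice, we get $\psi(a,b,u)=\psi(a',t,u)=\psi(u,a',t)=\psi(a'',t,t)=0$.
\end{proof}

\subsection{Cocycles on the double}

Following \cite[Section 9]{Dr2}, we attach to a pair $(\sigma,\tau)$ the alternating trilinear form $\Xi$ on $\fd(\CK)=\fa\oplus L_{\rho_W}$ that vanishes on $\wedge^3\fa$ and $\wedge^3L_{\rho_W}$ and satisfies
\[
\Xi(a,b,v)=\langle\sigma(a,b),v\rangle,\qquad\Xi(a,v,v')=\langle\tau(a),v\otimes v'\rangle.
\]
It is continuous in each variable separately. The components of $d\Xi=0$ are the linearized Lie bialgebra axioms. The coboundary $\partial\chi$ corresponds to $d\beta_\chi$, where the $2$-form $\beta_\chi$ vanishes on $\wedge^2\fa$ and $\wedge^2L_{\rho_W}$ and satisfies $\beta_\chi(a,v)=\langle\chi a,v\rangle$.

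\begin{proof}[Proof of Theorem \ref{Thm:simple}.1]
For a cocycle of loop weight $k\ge1$, the form $\Xi$ is supported on triples of total $t$-degree $k-1\ge0$. Since it vanishes on $\wedge^3\fa$, its restriction to $\fd[t^{\pm1}]$ satisfies both hypotheses of Lemma \ref{Lem:H3}. So $\Xi=d\beta$ there, and we may take $\beta$ supported in degree $k-1$. For degree reasons, $\beta$ vanishes on $\wedge^2\fd_{<0}$.

The restriction of $\beta$ to $\fd[t]$ is a $2$-cocycle. By \eqref{eq:H2}, the map $H^2(\fd[t^{\pm1}])\to H^2(\fd[t])$ is surjective. So this cocycle extends to a cocycle on $\fd[t^{\pm1}]$, which we may take supported in degree $k-1$. After subtracting it, we have $\beta=\beta_\chi$ for a map $\chi\colon\fd[t]\to\fd[t]$ of degree $-k$. This map is continuous, and $(\sigma,\tau)=\partial\chi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:simple}.2]
In $\epsilon$-weight $1$, the maps $\sigma,\tau,\chi$ take inputs in $\fg(\CO)$ and have all their outputs in $\fg^*(\CO)$. So $\Xi$ and $\beta_\chi$ are forms on $\fg(\CK)=\fg(\CO)\oplus W$. For a $2$-cocycle $\omega$ on $W$, let $\wh\omega$ be its pull-back along the projection $\fg(\CK)\to W$. Then $(0,\tau_\omega)$ corresponds to $-d\wh\omega$.

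The map is well defined. If $\omega=d\theta|_W$ with $\theta\in W^*=\fg^*(\CO)$, then $d\theta-\wh\omega$ is of the form $\beta_\chi$, and $d\beta_\chi=-d\wh\omega$.

To prove surjectivity, let $(\sigma,\tau)$ be a cocycle. By Lemma \ref{Lem:H3}, $\Xi=d\beta$ on $\fg[t^{\pm1}]$. Since $H^2(\fg[t])=0$, we may assume that $\beta$ vanishes on $\wedge^2\fg[t]$. Then $\langle\chi x,\cdot\rangle=\beta(x,\cdot)$ defines a map $\chi\colon\fg[t]\to\fg^*(\CO)$, and $\Xi=d\beta$ gives
\[
\chi[x,y]=[\chi x,y]+[x,\chi y]-\sigma(x,y).
\]
The space $t^{2n}\fg[t]$ is spanned by brackets of elements of $t^n\fg[t]$, and $\sigma$ is continuous. So $\chi$ is continuous. Hence $\beta$ extends to a separately continuous form on $\fg(\CK)$, and $\Xi=d\beta$ everywhere. The restriction $\omega=\beta|_W$ is a cocycle because $\Xi$ vanishes on $\wedge^3W$. Since $\beta=\beta_\chi+\wh\omega$, the cocycle $(\sigma,\tau)$ is cohomologous to $(0,\tau_{-\omega})$.

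To prove injectivity, let $Z$ be the space of separately continuous $2$-cocycles on $\fg(\CK)$ that vanish on $\wedge^2\fg(\CO)$. If $d\wh\omega=d\beta_\chi$, then $\wh\omega-\beta_\chi\in Z$ restricts to $\omega$. So it suffices to show that every element of $Z$ restricts to a coboundary on $W$.

If an element of $Z$ equals $d\theta$ on $\fg[t^{\pm1}]$, then $\theta$ vanishes on the perfect algebra $\fg[t]$, so $\theta\in\fg^*(\CO)$. By \eqref{eq:H2}, the subspace $d\fg^*(\CO)$ therefore has codimension at most $1$ in $Z$. Now $D=[\cdot,\cdot]\circ\delta_{\rho_W}$ has weight $1$ and $\partial D=0$, so $\beta_D\in Z$. For $x\in\fg(\CO)$ we have
\[
\delta_\gamma(x)=\Big[C,\frac{x(t_1)-x(t_2)}{t_1-t_2}\otimes1\Big],\qquad\text{and hence}\qquad Dx=-2\kappa_0(\partial_tx,\cdot)+[f,x].
\]
Here $f\in\fg^*(\CO)$ is the image of $\rho_W-\gamma$ under the bracket. So $D$ is not $\CO$-linear, whereas $x\mapsto d\theta(x,\cdot)=[x,\theta]$ is. It follows that $Z=\C\beta_D\oplus d\fg^*(\CO)$. As $\beta_D$ vanishes on $\wedge^2W$, the claim follows.
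\end{proof}

\end{document}
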